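\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bP}{\overline{\Phi}}

\begin{document}

\begin{frontmatter}

\title{Sharp forms of Hoeffding's inequality for supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest probability that a supermartingale with differences bounded from above reaches a level $x$ within $n$ steps, before its quadratic characteristic exceeds $v^2$. We determine this probability up to an absolute factor for all $n,x,v$, and find its exact asymptotics throughout the range of normal and moderate deviations. The asymptotics involve a constant $c_*$, with $2.54<c_*<2.73$, which is also the optimal constant in a non-asymptotic inequality of Freedman's type. As a consequence, the best constant in Bentkus' inequality is neither $2$ nor $e^2/2$.
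\end{abstract}

\begin{keyword}
Concentration inequalities; Hoeffding's inequality; Freedman's inequality; Bentkus' inequality; missing factor; supermartingales
\MSC Primary 60G42 \sep 60E15; secondary 60F10 \sep 60G40
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $X_k=\xi_1+\dots+\xi_k$, where $\xi_i\le1$. For independent centered summands of total variance $v^2$, Hoeffding (1963, \cite{Ho63}) sharpened an estimate of Bennett (1962, \cite{B62}) to $\PP(X_n\ge x)\le H_n(x,v)$, where
\[
H_n(x,v)=\left\{\Big(\frac{v^2}{x+v^2}\Big)^{x+v^2}\Big(\frac{n}{n-x}\Big)^{n-x}\right\}^{\frac{n}{n+v^2}},\qquad 0\le x\le n.
\]
Fan, Grama and Liu (2012, \cite{FGL}) showed that the same function works for supermartingale differences. With $\langle X\rangle_k=\sum_{i\le k}\E(\xi_i^2|\F_{i-1})$, their theorem reads
\begin{equation}\label{fgl}
\PP\big(X_k\ge x\text{ and }\langle X\rangle_k\le v^2\text{ for some }k\in[1,n]\big)\le H_n(x,v).
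\end{equation}
Letting $n\to\infty$ gives Freedman's inequality (1975, \cite{Fr75}).

Exponential bounds lose a factor of order $v/x$ in the range of moderate deviations. Talagrand (1995, \cite{Ta95}) restored this factor for bounded independent summands. Bentkus (2004, \cite{Be04}) treated martingales with $\xi_i\le1$ and $\E(\xi_i^2|\F_{i-1})\le\sigma_i^2$, where the $\sigma_i^2$ are non-random and have sum $v^2$. He proved that
\begin{equation}\label{bentkus}
\PP(X_n\ge x)\le c\,\PP^\circ(S_n\ge x),\qquad c=e^2/2=3.69\ldots
\end{equation}
Here $S_n$ is a sum of $n$ i.i.d.\ centered random variables with values $1$ and $-v^2/n$, and $\PP^\circ$ is the log-linear interpolation of its tail between consecutive atoms. Pinelis (2006, \cite{P06}) extended (\ref{bentkus}) to supermartingales and refined the interpolation; see also \cite{BKZ}. Kuchibhotla (2024, \cite{K24}) used the techniques of Bentkus and Pinelis to recover the missing factor in inequalities of Freedman's type.

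These techniques rest on a comparison of truncated second moments, which by itself cannot give a constant below $e^2/2$ (cf.\ \cite{P06}, Theorem 1.3). Bentkus observed that the best constant in (\ref{bentkus}) is at least $2$. He also suggested that the best constant $c_n$ for $n$ summands tends to $2$ (\cite{Be04}, Section 1). The value $2$ comes from martingales with $|\xi_i|\le1$ and no variance constraint, for which the extremal problem was solved by Bentkus (2001, \cite{Be01}) and Dzindzalieta (2013, \cite{Dz13}).

The purpose of this paper is to find the size of the supremum $D_n(x,v)$ of the left side of (\ref{fgl}), with no additional assumption on the differences. Write $\varphi$ and $\bP$ for the standard normal density and tail. We construct a function $U$ and a constant $c_*\in(2.54,2.73)$, with $U(z)=c_*\bP(z)$ for $z\ge1$, such that
\begin{equation}\label{intro1}
D_n(x,v)\le U\Big(\frac{x}{\sqrt{v^2+x}}\Big)\le c_*\,\bP\Big(\frac{x}{\sqrt{v^2+x}}\Big)\qquad\text{for all }n,x,v.
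\end{equation}
Neither $U$ nor $c_*$ can be decreased. Moreover,
\begin{equation}\label{intro2}
D_n(x,v)\sim U\Big(\sqrt{-2\log H_n(x,v)}\Big)\qquad\text{as}\quad (x+v)\Big(\frac1{v^2}+\frac1n\Big)\to0 .
\end{equation}
If in addition $x/v\to\infty$, the factor missing in (\ref{fgl}) is therefore asymptotically equal to $c_*v/(x\sqrt{2\pi})$. For all values of the parameters we also give a bound which never exceeds $H_n(x,v)$ and is optimal up to an absolute factor.

Our approach is to bound the probability by the initial value of a nonnegative supermartingale, in the manner of Dubins and Savage \cite{DS}. The new ingredient is the function $U$, which solves the limiting control problem. Far from the level, the best strategy is diffusive. Within one standard deviation of it, the best strategy drifts upwards and occasionally makes a large jump down, and this is why $c_*>2$. To pass from the limiting problem to discrete steps, we reveal each step from the bottom up, an idea borrowed from the Az\'ema--Yor embedding \cite{AY}.

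Section \ref{sec2} contains the statements. The theorems are proved in Section \ref{sec3} and the corollaries in Section \ref{sec4}.

\section{Main Results}\label{sec2}

Throughout, $n\ge1$, $x\ge0$ and $v>0$. Let $D_n(x,v)$ be the supremum of
\[
\PP\big(X_k\ge x\text{ and }\langle X\rangle_k\le v^2\text{ for some }k\in[1,n]\big)
\]
over all supermartingale differences $(\xi_i,\F_i)_{i=1,\dots,n}$ with $\xi_i\le1$. Let $D_n^0(x,v)$ be the supremum of $\PP(\max_{1\le k\le n}X_k\ge x)$ over martingale differences with $\xi_i\le1$ and $\E(\xi_i^2|\F_{i-1})\le v^2/n$. Then $D_n^0\le D_n$, and both vanish for $x>n$.

For $s\ge0$, let $\varepsilon(s)$ take the values $1$ and $-s$ with probabilities $s/(1+s)$ and $1/(1+s)$. Let $S_m(t)$ be a sum of $m$ independent copies of $\varepsilon(t/m)$, with $S_0(t)=0$. Put $S_n=S_n(v^2)$ and
\[
G_n(x,v)=\inf_{r<x}\frac{\E(S_n-r)_+^2}{(x-r)^2}.
\]

\begin{thm}\label{th1}
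For all $0\le x\le n$ and $v>0$,
\[
\frac{1}{200}\,G_n(x,v)\le D_n^0(x,v)\le D_n(x,v)\le G_n(x,v).
\]
The lower bound is achieved with i.i.d.\ differences.
\end{thm}

\begin{remark}\label{rem1}
For all $0\le x\le n$ and $v>0$,
\[
G_n(x,v)\le\min\Big\{H_n(x,v),\ \frac{e^2}{2}\,\PP^\circ(S_n\ge x)\Big\},
\]
and $G_n(x,v)<H_n(x,v)$ when $0<x<n$.
\end{remark}

Thus Theorem \ref{th1} contains both (\ref{fgl}) and (\ref{bentkus}). The function $G_n$ and the estimates in Remark \ref{rem1} are known from the work of Bentkus and Pinelis. The upper bound in Theorem \ref{th1} is a short consequence of their lemmas, in the same spirit as \cite{K24}. The lower bound holds for every real $x\in[0,n]$, and not only at the atoms of $S_n$.

To go beyond the constant $e^2/2$ we need the function $U$. By Lemma \ref{lemU} below, the equation
\begin{equation}\label{ode}
\zeta'(z)=-\frac{1-z^2}{(z\zeta-1)(2+z^2-z\zeta)},\qquad 0<z<1,
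\end{equation}
has a solution with $\zeta(1-)=1$ and $1<z\zeta(z)<1+z^2$. Fix such a solution and put $\zeta(z)=z$ for $z\ge1$. Define
\[
\rho(z)=1+z^2-z\zeta(z),\qquad U(z)=c_*\int_z^\infty\frac{\varphi(\zeta(y))}{\rho(y)}\,dy,\qquad z\ge0,
\]
where $c_*$ is determined by $U(0)=1$. For $z\ge1$ we have $\rho(z)=1$, and so $U(z)=c_*\bP(z)$.

\begin{thm}\label{th2}
For all $n\ge1$, $x\ge0$ and $v>0$,
\begin{equation}\label{main2}
D_n(x,v)\le U\Big(\frac{x}{\sqrt{v^2+x}}\Big)\le c_*\,\bP\Big(\frac{x}{\sqrt{v^2+x}}\Big).
\end{equation}
\end{thm}

\begin{remark}\label{rem2}
We have $2.54<c_*<2.73$.
\end{remark}

A numerical integration of (\ref{ode}), which is not used below, gives $c_*\approx2.58$.

The next theorem identifies the optimal bound asymptotically. Put
\[
\delta=(x+v)\Big(\frac1{v^2}+\frac1n\Big),\qquad \hat z=\sqrt{-2\log H_n(x,v)} .
\]
The condition $\delta\to0$ means that $1\ll v\ll n$ and $x=o(\min\{v^2,n\})$. When $v^2$ is proportional to $n$, it is simply $n\to\infty$ and $x=o(n)$.

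\begin{thm}\label{th3}
As $\delta\to0$, uniformly in $n,x,v$,
\[
\frac{D_n(x,v)}{U(\hat z)}\to1\qquad\text{and}\qquad\frac{D_n^0(x,v)}{U(\hat z)}\to1 .
\]
In particular, if $\delta\to0$ and $x/v\to\infty$, then
\[
D_n(x,v)\sim\frac{c_*}{\sqrt{2\pi}}\,\frac vx\,H_n(x,v).
\]
\end{thm}

If $\delta\to0$ and $x/v\to z$, then both $\hat z$ and $x/\sqrt{v^2+x}$ tend to $z$. Hence $U$ cannot be decreased at any point in (\ref{main2}), and $c_*$ is the best constant there. It also follows that $U$ does not depend on the choice of $\zeta$.

We now return to Bentkus' inequality.

\begin{corollary}\label{co1}
Let $c_0$ be the least constant such that $D_n(x,v)\le c_0\,\PP^\circ(S_n\ge x)$ for all $n\ge1$, $0\le x\le n$ and $v>0$. Then
\[
c_*\le c_0<e^2/2 .
\]
Moreover, the best constants $c_n$ in (\ref{bentkus}), under Bentkus' own hypotheses, satisfy $\liminf_{n\to\infty}c_n\ge c_*>2.54$.
\end{corollary}

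So the suggestion $c_n\to2$ is false. On the other hand, the constant $e^2/2$ can be lowered uniformly, even under the weaker hypotheses of (\ref{fgl}). It is natural to conjecture that $c_0=c_*$. We have not proved this, and our proof of $c_0<e^2/2$ gives no explicit gap.

The truncation used in \cite{FGL} extends the bounds to unbounded differences.

\begin{corollary}\label{co2}
Let $(\xi_i,\F_i)_{i=1,\dots,n}$ be any supermartingale differences, let $b>0$, and put $V_k^2(b)=\sum_{i\le k}\E(\xi_i^2\mathbf 1_{\{\xi_i\le b\}}|\F_{i-1})$. Then
\begin{align*}
&\PP\big(X_k\ge x\text{ and }V_k^2(b)\le v^2\text{ for some }k\in[1,n]\big)\\
&\qquad\le\min\Big\{G_n\Big(\frac xb,\frac vb\Big),\ U\Big(\frac{x}{\sqrt{v^2+bx}}\Big)\Big\}+\PP\Big(\max_{1\le i\le n}\xi_i>b\Big).
\end{align*}
\end{corollary}

\section{Proof of Theorems}\label{sec3}

It suffices to consider martingales (cf.\ \cite{P06}, Lemma 3.1). Indeed, let $m_i=\E(\xi_i|\F_{i-1})\le0$. The variable $(\xi_i-m_i)/(1-m_i)$ is a martingale difference lying between $\xi_i$ and $1$, and its conditional second moment is at most that of $\xi_i$.

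Call a random variable $\xi$ \emph{admissible with variance $s$} if $\xi\le1$, $\E\xi=0$ and $\E\xi^2=s<\infty$.

\begin{lemma}\label{lemV}
Let $u_0,\dots,u_n$ be nonnegative Borel functions on $\mathbb R\times[0,\infty)$ with $u_m(y,t)\ge1$ for $y\le0$. Suppose that
\begin{equation}\label{step}
\E\,u_{m-1}(y-\xi,t-s)\le u_m(y,t)
\end{equation}
for all $1\le m\le n$, $y>0$, $0\le s\le t$, and all admissible $\xi$ with variance $s$. Then $D_n(x,v)\le u_n(x,v^2)$.
\end{lemma}

\textbf{Proof.} Consider the process
\[
u_{n-k}(x-X_k,\,v^2-\langle X\rangle_k)\,\mathbf 1_{\{\langle X\rangle_k\le v^2\}},
\]
stopped at the first $k\ge0$ with $X_k\ge x$. Since $\langle X\rangle$ is predictable and nondecreasing, (\ref{step}) shows that it is a nonnegative supermartingale. On the event defining $D_n$, its final value is at least $1$. \hfill\qed

\medskip
Let $\mathcal C$ be the class of convex $C^1$ functions $f$ on $\mathbb R$ such that $f'$ is convex and $f(-\infty)=f'(-\infty)=0$. We quote the following result of Bentkus (\cite{Be04}, Lemmas 4.4 and 4.5; see also \cite{P06}, Lemma 3.2 and Remark 2.2).

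\begin{lemma}\label{lemB}
Let $f\in\mathcal C$.

\emph{(i)} If $\xi$ is admissible with variance at most $s$, then $\E f(\xi)\le\E f(\varepsilon(s))$.

\emph{(ii)} If $\varepsilon(s_1),\dots,\varepsilon(s_m)$ are independent, then
\[
\E f\big(\varepsilon(s_1)+\dots+\varepsilon(s_m)\big)\le\E f\big(S_m(s_1+\dots+s_m)\big).
\]
\end{lemma}

The class $\mathcal C$ is invariant under shifts. Hence, if $\xi$ is admissible with variance $s\le t$ and is independent of $S_{m-1}(t-s)$, Jensen's inequality and Lemma \ref{lemB} give
\begin{equation}\label{cmp}
\E f(\xi)\le\E f\big(\xi+S_{m-1}(t-s)\big)\le\E f(S_m(t)),\qquad f\in\mathcal C,\ m\ge1.
\end{equation}

We shall use the notation
\[
\sigma^2=v^2/n,\qquad h=1+\sigma^2,\qquad p=\sigma^2/h,\qquad q=1/h .
\]
Then $S_n=hK-v^2$, where $K$ is binomial with parameters $n,p$. Put $b_i=\PP(K=i)$ and $Q_i=\PP(K\ge i)$. Write
\[
\kappa=(x+v^2)/h=k+\theta,\qquad k\in\mathbb Z,\quad 0\le\theta<1 .
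\]
Thus $\PP^\circ(S_n\ge x)=Q_k^{1-\theta}Q_{k+1}^\theta$. Recall also from \cite{Ho63,FGL} that
\begin{equation}\label{chern}
H_n(x,v)=\inf_{\lambda>0}\E e^{\lambda(S_n-x)},
\end{equation}
and that for $0<x<n$ the infimum is attained at
\begin{equation}\label{lam}
\lambda=\frac1h\log\frac{1+x/v^2}{1-x/n}.
\end{equation}

\textbf{Proof of Remark \ref{rem1}.} For $y\ne0$ we have $(1+\lambda y/2)_+^2<e^{\lambda y}$. Taking $r=x-2/\lambda$ in the definition of $G_n$ and using (\ref{chern}) gives the assertions about $H_n$.

For $x=n$ we have $H_n=Q_n$, so the remaining assertion is clear. Let $x<n$ and $\ell=\log(Q_k/Q_{k+1})>0$. The sequence $(Q_i)$ is log-concave, so
\[
Q_i\le\PP^\circ(S_n\ge x)\,e^{-\ell(i-\kappa)}\qquad\text{for all }i\in\mathbb Z .
\]
Taking $r=x-2h/\ell$, we get
\begin{equation}\label{lc}
G_n(x,v)\le\frac12\int_0^\infty y\,Q_{\lceil\kappa+(y-2)/\ell\rceil}\,dy
\le\frac{e^2}{2}\,\PP^\circ(S_n\ge x)\int_0^\infty ye^{-y-\Theta(y)}\,dy .
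\end{equation}
Here $\Theta(y)\ge0$ is the distance from $y$ to the nearest point on its right of the lattice $2+\ell(\mathbb Z-\kappa)$. The last integral is at most $1$. \hfill\qed

\medskip
\textbf{Proof of Theorem \ref{th1}.} Fix $r<x$, and put $f(y)=(y+x-r)_+^2/(x-r)^2$ and $u_m(y,t)=\E f(S_m(t)-y)$. By Jensen's inequality, $u_m(y,t)\ge f(0)=1$ for $y\le0$. Condition (\ref{step}) follows from (\ref{cmp}). So Lemma \ref{lemV} gives $D_n\le G_n$.

We turn to the lower bound. Clearly $D_n^0\ge\PP(S_n\ge x)$, and $G_n\le4Q_k$ by Remark \ref{rem1}. This settles the case $\theta=0$. Suppose that $\theta>0$, so that $D_n^0\ge Q_{k+1}$, and put
\[
j=n-k\ge1,\qquad \alpha=\frac{b_{k+1}}{b_k}=\frac{jp}{(k+1)q}.
\]
If $\alpha\ge1/2$, then $Q_k\le3Q_{k+1}$ and we are done.

Let $\alpha<1/2$. Since $b_{k+i}\le\alpha^ib_k$, we have $Q_k\le2b_k$. The choice $r=hk-v^2$ also gives
\[
G_n\le\theta^{-2}b_k\sum_{i\ge1}i^2\alpha^i\le12\,b_k\alpha/\theta^2 .
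\]
Hence $G_n\le12\,b_k\omega$, where $\omega=\min\{1,\alpha/\theta^2\}$. If $\theta\ge1/2$, this is at most $48b_{k+1}$, and we are done again.

If $\theta<1/2$, put $\gamma=\omega/(4j)$. Let $1-\xi$ take the values $h(1-\theta)$, $h$, $h(1+\theta)$ and $0$ with probabilities
\[
\frac{q\gamma}{1-\theta},\qquad q(1-2\gamma),\qquad\frac{q\gamma}{1+\theta},\qquad
p'=p-\frac{2q\gamma\theta^2}{1-\theta^2}\ge p\Big(1-\frac{2}{3(k+1)}\Big).
\]
Then $\E(1-\xi)=1$ and $\E(1-\xi)^2=h$, so $\xi$ is admissible with variance $\sigma^2$. Take $n$ independent copies of $\xi$. Their sum equals $x$ if $1-\xi_i$ equals $0$ for $k$ indices, $h(1-\theta)$ for one index, and $h$ for the others. We have $(p')^k\ge e^{-2/3}p^k\ge p^k/2$ and $(1-2\gamma)^{j-1}\ge1/2$. So this event has probability at least
\[
\binom nk\,j\,(p')^k\,q\gamma\,\big(q(1-2\gamma)\big)^{j-1}\ge\frac{b_k\omega}{16}\ge\frac{G_n}{192}.
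\]
This proves Theorem \ref{th1}. \hfill\qed

\medskip
The next lemma collects the properties of $U$. Inequality (\ref{hjb}), together with its equality case, is the Bellman equation of the limiting problem.

\begin{lemma}\label{lemU}
Equation (\ref{ode}) has a solution with $\zeta(1-)=1$ and $1<z\zeta(z)<1+z^2$. For any such solution, $U$ is well defined, $W=-U'$ is $C^1$ on $(0,\infty)$, and $U\le c_*\bP$. Moreover, for $0<z\le y$,
\begin{equation}\label{hjb}
U(z)-U(y)\ge W(z)\Big[(y-z)-\frac z2(y-z)^2\Big],
\end{equation}
with equality at $y=\zeta(z)$. If in addition $zy\le1$, then
\begin{equation}\label{can}
U(z)-U(y)\ge W(z)\,\frac{(1+z^2)(y^2-z^2)}{2z(1+y^2)}.
\end{equation}
\end{lemma}

\textbf{Proof.} \emph{Existence.} For $j\ge2$, solve (\ref{ode}) to the left of $z=1$, starting from $\zeta_j(1)=1+1/j$. The function $z+1/z$ is itself a solution, so $\zeta_j<z+1/z$.

Put $B(z)=1/z+(z-z^3)/4$. At a point $z<1$ where $\zeta_j=B$, equation (\ref{ode}) would give $\zeta_j'\le-2/z^2<B'$. This is impossible at the largest such point, because $\zeta_j>B$ to its right. Hence $\zeta_j$ exists on $(0,1]$ and exceeds $B$.

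The functions $\zeta_j$ decrease in $j$ to a solution $\zeta$ with $B\le\zeta<z+1/z$ on $(0,1)$. Since $1\le\zeta(1-)\le\zeta_j(1)$ for every $j$, this solution has the required properties.

Any solution with these properties is a decreasing bijection from $(0,1)$ onto $(1,\infty)$. It satisfies $0<\rho(z)<z^2$ on $(0,1)$, and $\rho(1-)=1$.

\emph{Regularity.} Let $W_0=\varphi(\zeta)/\rho$, a continuous function on $(0,\infty)$. For $z<1$,
\[
\frac{W_0'}{W_0}=\frac{\zeta'\,(z-\zeta\rho)+\zeta-2z}{\rho},\qquad z-\zeta\rho=(\zeta-z)(z\zeta-1).
\]
Substituting (\ref{ode}) gives
\begin{equation}\label{W}
\frac{W_0'}{W_0}=-z+\frac{(\zeta-z)(1-z^2)}{1+\rho}=\frac1z-\frac{2(\rho+z^2)}{z(1+\rho)}.
\end{equation}
These formulas also hold for $z>1$, so $W_0$ is $C^1$. By the second formula, $\log(W_0(z)/z)$ has a bounded derivative on $(0,1)$. Thus $W_0$ is integrable, $U$ is well defined, and $W=c_*W_0$. By the first formula, $W/\varphi$ is nondecreasing. It equals $c_*$ on $[1,\infty)$, so $U\le c_*\bP$.

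\emph{Proof of (\ref{hjb}).} Let $\Delta(z,y)$ be the left side minus the right side. By (\ref{W}),
\begin{align*}
\partial_z\Delta(z,y)&=\frac{W(z)(y-z)(1-z^2)(y-\zeta(z))}{1+\rho(z)},\\
\partial_y\Delta(z,y)&=W(y)-W(z)\big(1-z(y-z)\big).
\end{align*}
Both derivatives vanish at $y=\zeta(z)$; for the second, note that $W(\zeta(z))=\rho(z)W(z)$. So $\Delta(z,\zeta(z))$ is constant on $(0,1)$. Letting $z\to1$ shows that it is zero.

Now fix $y$, and note that $\Delta(y,y)=0$. If $y\le1$, then $\partial_z\Delta\le0$ on $(0,y]$, so $\Delta\ge0$. If $y>1$, the same argument applies on $[1,y]$. On $(0,1)$, the function $\Delta(\cdot,y)$ is then smallest at the point $z$ with $\zeta(z)=y$, where it is zero.

\emph{Proof of (\ref{can}).} Put $R(z)=W(z)(1+z^2)^2/(2z)$. By (\ref{W}),
\[
\frac{R'(z)}{R(z)}=\frac{2(z^2-\rho)(1-z^2)}{z(1+\rho)(1+z^2)},
\]
so $R$ increases on $(0,1]$ and decreases on $[1,\infty)$. The left side of (\ref{can}) minus the right side equals
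\[
\int_z^y\big(R(r)-R(z)\big)\frac{2r}{(1+r^2)^2}\,dr .
\]
As a function of $y\ge z$, this starts at $0$, first increases and then decreases. At $y=1/z$ it is nonnegative, because there (\ref{can}) coincides with (\ref{hjb}). Hence it is nonnegative on $[z,1/z]$. \hfill\qed

\medskip
\textbf{Proof of Remark \ref{rem2}.} Taking $y=z+1/z$ in (\ref{hjb}) gives $U(z)\ge W(z)/(2z)$. Hence $U(z)\ge e^{-z^2}$, and so
\[
c_*\ge e^{-0.36}/\bP(0.6)>2.54 .
\]
On $(0,1)$, formula (\ref{W}) gives $(\log(W/z))'\le-2z$. Hence $W(z)\ge c_*\varphi(1)ze^{1-z^2}$ there. Integrating,
\[
1\ge c_*\big(\bP(1)+\varphi(1)(e-1)/2\big),
\]
which yields $c_*<2.73$. \hfill\qed

\medskip
For $t\ge0$, define
\[
u(y,t)=U\Big(\frac{y}{\sqrt{t+y}}\Big)\quad\text{if }y>0,\qquad u(y,t)=1\quad\text{if }y\le0 .
\]
This function is continuous, takes values in $(0,1]$, and is nondecreasing in $t$.

\begin{lemma}\label{lemP}
If $y>0$, $d\ge0$ and $0\le\nu\le\min\{d,t\}$, then
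\[
u(y+d,t-\nu)\le u(y,t)+d\,\partial_yu(y,t)+(d^2-\nu)\,\partial_tu(y,t).
\]
\end{lemma}

\textbf{Proof.} Put
\[
z=\frac{y}{\sqrt{t+y}},\qquad\beta=\sqrt{1+\frac{d-\nu}{t+y}}\ge1,\qquad z_1=\frac{y+d}{\beta\sqrt{t+y}} .
\]
Since $\beta\le\beta^2\le1+d/y$, we have $z_1\ge z$. The assertion is $U(z)-U(z_1)\ge W(z)\Lambda(\beta)$, where
\[
\Lambda(\beta)=\beta z_1-z-\frac z2\big((\beta z_1-z)^2+\beta^2-1\big).
\]
For fixed $z$ and $z_1$, the function $\Lambda$ is a concave quadratic, with
\[
\Lambda'(1)=(z_1-z)(1-zz_1),\qquad\max\Lambda=\frac{(1+z^2)(z_1^2-z^2)}{2z(1+z_1^2)}.
\]
If $zz_1\ge1$, then $\Lambda(\beta)\le\Lambda(1)$ and we apply (\ref{hjb}). If $zz_1<1$, we apply (\ref{can}). \hfill\qed

\begin{lemma}\label{lemS}
If $\xi$ is admissible with variance $s\le t$, then
\[
\E\,u(y-\xi,t-s)\le u(y,t)\qquad\text{for all real }y .
\]
\end{lemma}

\textbf{Proof.} We may assume that $y>0$. Realize $\xi$ as a nondecreasing function $\xi(r)$ on $(0,1)$ with Lebesgue measure. For $0\le r<1$, let $\mu(r)$ and $\nu(r)$ be the mean and the variance of $\xi$ conditionally on $(r,1)$, and put $d(r)=\mu(r)-\xi(r)\ge0$.

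The functions $\mu$ and $\nu$ are locally absolutely continuous on $[0,1)$, with $\mu(0)=0$ and $\nu(0)=s$. Almost everywhere,
\[
(1-r)\mu'=d,\qquad(1-r)\nu'=\nu-d^2 .
\]
In particular, $\mu$ is nondecreasing and nonnegative. The conditional law lies in $[\xi(r),1]$, so
\begin{equation}\label{var}
\nu\le d\,(1-\mu)\le d .
\end{equation}

Put $y_r=y-\mu(r)$, $t_r=t-s+\nu(r)$ and
\[
\Psi(r)=\int_0^ru(y-\xi(r'),t-s)\,dr'+(1-r)\,u(y_r,t_r).
\]
Then $\Psi(0)=u(y,t)$. Let $r_0=\sup\{r<1:y_r>0\}$. On $[0,r_0)$ the function $\Psi$ is locally absolutely continuous, and almost everywhere
\[
\Psi'=u(y_r+d,t_r-\nu)-u(y_r,t_r)-d\,\partial_yu(y_r,t_r)-(d^2-\nu)\,\partial_tu(y_r,t_r).
\]
By (\ref{var}) and Lemma \ref{lemP}, $\Psi'\le0$.

If $r_0=1$, then $\Psi(r_0-)=\E u(y-\xi,t-s)$. If $r_0<1$, then $u(y_r,t_r)\to1=\max u$ as $r\uparrow r_0$, so $\Psi(r_0-)\ge\E u(y-\xi,t-s)$. In both cases the lemma follows. \hfill\qed

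\medskip
\textbf{Proof of Theorem \ref{th2}.} By Lemma \ref{lemS}, we may apply Lemma \ref{lemV} with $u_m=u$ for every $m$. The second inequality in (\ref{main2}) is part of Lemma \ref{lemU}. \hfill\qed

\medskip
Theorem \ref{th2} does not have the correct exponent when $x/v$ is very large. The next lemma repairs this. It uses $u$ only for the last part of the variance, and the binomial comparison for the rest.

\begin{lemma}\label{lemM}
Let $0\le\tau\le v$, and let $f\in\mathcal C$ satisfy $f(-y)\ge u(y,\tau^2+1/4)$ for all real $y$. Then
\[
D_n(x,v)\le\E f\big(S_n(v^2-\tau^2)-x\big).
\]
\end{lemma}

\textbf{Proof.} Define
\[
u_m(y,t)=
\begin{cases}
\E f(S_m(t-\tau^2)-y)&\text{if }t\ge\tau^2,\\
u(y,t)&\text{if }t<\tau^2 .
\end{cases}
\]
Then $u_m\ge1$ for $y\le0$. Condition (\ref{step}) follows from Lemma \ref{lemS} if $t<\tau^2$, and from (\ref{cmp}) if $t-s\ge\tau^2$.

It remains to consider the case $t-s<\tau^2\le t$. We use the notation of the proof of Lemma \ref{lemS}. Let $\xi_r$ equal $\xi$ on $(0,r]$ and $\mu(r)$ on $(r,1)$. It is admissible with variance $s-(1-r)\nu(r)$, which varies continuously from $0$ to $s$. Choose $r<1$ so that this variance equals $t-\tau^2$.

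Since $r\xi(r)\ge\int_0^r\xi=-(1-r)\mu$, we have $rd\le\mu$. Hence, by (\ref{var}),
\[
t-s+\nu=\tau^2+r\nu\le\tau^2+\mu(1-\mu)\le\tau^2+1/4 .
\]
Conditionally on $(r,1)$, the variable $\xi-\mu$ is admissible with variance $\nu$. Applying Lemma \ref{lemS} to it, and using the monotonicity of $u$ in $t$, we get
\[
\E u(y-\xi,t-s)\le\E u(y-\xi_r,\tau^2+1/4)\le\E f(\xi_r-y).
\]
By (\ref{cmp}), the last expression is at most $u_m(y,t)$. So Lemma \ref{lemV} applies. \hfill\qed

\medskip
For the lower bound we discretize the strategy suggested by the equality case in (\ref{hjb}). Note that $h/v=1/v+v/n$.

\begin{lemma}\label{lemL}
If $h/v\to0$ and $x/v\to z\in[0,\infty)$, then $\liminf D_n^0(x,v)\ge U(z)$.
\end{lemma}

\textbf{Proof.} Fix $\eta>0$ and $t_*\in(0,1)$. Put $w(y,t)=U(y/\sqrt t)$, $t_i=1-i/n$ and $Y_0=z+2\eta$. As long as $Y_i>\eta$ and $t_i>t_*$, set
\[
z_i=Y_i/\sqrt{t_i},\qquad d_i^0=\sqrt{t_i}\,(\zeta(z_i)-z_i),\qquad d_i=\max\{d_i^0,\,v/n\},
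\]
and let $Y_{i+1}$ take the two values $Y_i+d_i$ and $Y_i-1/(nd_i)$, with conditional mean $Y_i$. The conditional variance of this step is $1/n$. Let $N$ be the first index with $Y_N\le\eta$ or $t_N\le t_*$, and keep $Y$ constant after time $N$. The martingale differences $\xi_{i+1}=v(Y_i-Y_{i+1})$ are at most $1$ and have conditional variances at most $v^2/n$.

Since $v\to\infty$ and $n\to\infty$, the pairs $(Y_i,t_i)$, $i\le N$, eventually stay in $[\eta/2,\infty)\times[t_*/2,1]$. On this set $\partial_y^2w$ and $\partial_tw$ are bounded and uniformly continuous.

Let $[\cdot,\cdot,\cdot]$ denote the second divided difference of $w(\cdot,t_i)$. For $i<N$,
\[
\E\big(w(Y_{i+1},t_i)\,|\,\F_i\big)-w(Y_i,t_i)=\frac1n\Big[Y_i-\frac1{nd_i},\,Y_i,\,Y_i+d_i\Big].
\]
These nodes differ from $Y_i,Y_i,Y_i+d_i^0$ by at most $h/v$. A second divided difference is an average of $\partial_y^2w/2$ over convex combinations of its nodes. So the bracket equals $[Y_i,Y_i,Y_i+d_i^0]+o(1)$, uniformly. Moreover,
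\[
[Y_i,Y_i,Y_i+d_i^0]=\frac{z_iW(z_i)}{2t_i}=\partial_tw(Y_i,t_i).
\]
For $z_i<1$ this is the equality case of (\ref{hjb}). For $z_i\ge1$ it is the identity $U''(z_i)=z_iW(z_i)$.

Since the step has variance $1/n\to0$, we also have, uniformly,
\[
\E\big(w(Y_{i+1},t_{i+1})-w(Y_{i+1},t_i)\,|\,\F_i\big)=-\frac1n\big(\partial_tw(Y_i,t_i)+o(1)\big).
\]
So each step changes the expectation of $w(Y_i,t_i)$ by $o(1/n)$. Summing over $i<N$,
\[
U(z+2\eta)-o(1)\le\E w(Y_N,t_N)\le\PP(Y_N\le\eta)+U(\eta/\sqrt{t_*}).
\]
On the event $\{Y_N\le\eta\}$ we have $X_N\ge v(z+\eta)$, which is eventually at least $x$. Let $t_*\to0$, and then $\eta\to0$. \hfill\qed

\medskip
\textbf{Proof of Theorem \ref{th3}.} Consider a sequence of parameters with $\delta\to0$. Then $h/v\to0$. Put $\psi(\lambda,s)=\log\E e^{\lambda\varepsilon(s)}$. With $h_s=1+s$, direct differentiation gives
\[
\partial_\lambda^2\psi=\frac{s\,h_s^2\,e^{\lambda h_s}}{(1+se^{\lambda h_s})^2},\qquad
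\partial_s\psi=\frac{e^{\lambda h_s}-1-\lambda h_s}{h_s(1+se^{\lambda h_s})}.
\]
Hence, uniformly for $0<s\le\sigma^2$ as $\lambda h\to0$,
\begin{equation}\label{psi}
\partial_\lambda^2\psi\sim s,\qquad\psi\sim\lambda^2s/2,\qquad\partial_s\psi\sim\lambda^2/2 .
\end{equation}
The case $x=0$ is trivial. For $x>0$, let $\lambda$ be given by (\ref{lam}). Then $\lambda\sim x/v^2$ and $\lambda h\to0$. By (\ref{psi}), $\hat z\sim x/v\sim\lambda v$.

Passing to a subsequence, we may assume that $x/v\to z\in[0,\infty]$. If $z<\infty$, the result follows from Theorem \ref{th2} and Lemma \ref{lemL}. So let $z=\infty$. Then
\begin{equation}\label{mills}
U(\hat z)=c_*\bP(\hat z),\qquad\bP(\hat z)\sim\frac{H_n(x,v)}{\sqrt{2\pi}\,\lambda v}.
\end{equation}
Fix $a\ge1$ and put $\tau=a/\lambda$. Then $\tau=o(v)$ and $h=o(\tau)$. Put $m=\lceil\tau^2/\sigma^2\rceil$, so that $m\sigma^2\sim\tau^2$ and $m=o(n)$.

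\emph{Change of measure.} Let $T$ be either $T_1=S_n(v^2-\tau^2)$ or the sum $T_2$ of $n-m$ independent copies of $\varepsilon(\sigma^2)$. Put $Z=(x-T)/\tau$, and let $\PP_\lambda$ be Cram\'er's conjugate measure, with density $e^{\lambda T}/\E e^{\lambda T}$. In both cases (\ref{psi}) gives $\E e^{\lambda(T-x)}\sim H_n(x,v)e^{-a^2/2}$. Hence, uniformly in $g\ge0$,
\begin{equation}\label{tilt}
\E g(Z)=(1+o(1))\,H_n(x,v)\,e^{-a^2/2}\,\E_\lambda\big(g(Z)e^{aZ}\big).
\end{equation}

Under $\PP_\lambda$, the variable $T$ is an affine image of a binomial variable. Its span is some $h'\le h$, and its variance is asymptotic to $v^2$ by (\ref{psi}). Since $v/h'\to\infty$, the de Moivre--Laplace local limit theorem gives, uniformly over the points $y$ of the lattice of $T$,
\begin{equation}\label{llt}
\PP_\lambda(T=y)=\frac{h'}{\sqrt{2\pi}\,v}\Big(e^{-(y-\E_\lambda T)^2/(2v^2)}+o(1)\Big).
\end{equation}
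The variable $Z$ lives on a lattice of mesh $h'/\tau\to0$.

\emph{Upper bound.} Let $\widetilde U$ equal $c_*\bP$ on $[1,\infty)$, and extend it to $(-\infty,1]$ by its second-order Taylor polynomial at $1$. The functions $\widetilde U$, $-\widetilde U'$ and $\widetilde U''$ are positive and nonincreasing. Since $\bP''\le\bP''(1)$, we have $\widetilde U\ge c_*\bP\ge U$ on $[0,\infty)$.

For $y\ge0$, put
\[
\chi(y)=\frac{y}{\sqrt{\tau^2+1/4+y}},\qquad g_\tau(y)=\widetilde U(\chi(y)).
\]
Extend $g_\tau$ to $y<0$ by its second-order Taylor polynomial at $0$. The function $\chi'$ is positive, decreasing and convex. Therefore
\[
g_\tau''=\widetilde U''(\chi)\,\chi'^2+\widetilde U'(\chi)\,\chi''
\]
is nonnegative and nonincreasing on $[0,\infty)$. It follows that $f(y)=g_\tau(-y)$ satisfies the assumptions of Lemma \ref{lemM}. So $D_n(x,v)\le\E g_\tau(\tau Z)$, with $T=T_1$.

As $\tau\to\infty$, we have $g_\tau(\tau y)\to\widetilde U(y)$ locally uniformly. For $\tau\ge2a+2$, the function $g_\tau(\tau y)e^{ay}$ is at most $C_ae^{-y}$ for $y\ge0$ and at most $C_a(1+y^2)e^{ay}$ for $y\le0$. Hence its Riemann sums over the lattice of $Z$ converge to the integral of $\widetilde U(y)e^{ay}$. Bounding the exponential in (\ref{llt}) by $1$, and using (\ref{mills}) and (\ref{tilt}), we obtain
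\begin{equation}\label{up}
\limsup\frac{D_n(x,v)}{\bP(\hat z)}\le ae^{-a^2/2}\int_{-\infty}^\infty\widetilde U(y)e^{ay}\,dy .
\end{equation}

\emph{Lower bound.} Use independent copies of $\varepsilon(\sigma^2)$ for the first $n-m$ steps, and a nearly optimal martingale for the last $m$ steps. This gives
\[
D_n^0(x,v)\ge\E\big(D_m^0(\tau Z,\sigma\sqrt m)\,\mathbf 1_{\{Z>0\}}\big),\qquad T=T_2 .
\]
Since $\sigma\sqrt m\sim\tau$ and $h/\tau\to0$, Lemma \ref{lemL} applies to the last $m$ steps. It gives $D_m^0(\tau y,\sigma\sqrt m)\ge U(y)-o(1)$, uniformly for bounded $y>0$.

Also, $\E_\lambda T_2=x(1-m/n)$ and $xm/n\sim a\tau=o(v)$. So the exponential in (\ref{llt}) tends to $1$ uniformly on bounded ranges of $Z$. By (\ref{mills}), (\ref{tilt}) and Fatou's lemma,
\begin{equation}\label{low}
\liminf\frac{D_n^0(x,v)}{\bP(\hat z)}\ge ae^{-a^2/2}\int_0^\infty U(y)e^{ay}\,dy .
\end{equation}

\emph{Conclusion.} We have $\int_{\mathbb R}\bP(y)e^{ay}\,dy=e^{a^2/2}/a$. Both $U$ and $\widetilde U$ agree with $c_*\bP$ on $[1,\infty)$. So the right sides of (\ref{up}) and (\ref{low}) both equal $c_*+O(ae^{a-a^2/2})$. Letting $a\to\infty$ proves the two limits. The last assertion of the theorem follows from (\ref{mills}). \hfill\qed

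\section{Proof of Corollaries}\label{sec4}

\textbf{Proof of Corollary \ref{co1}.} Take $v^2=n$, so that $S_n$ is the simple random walk. Choose atoms $x$ of $S_n$ with $x/\sqrt n\to1$. Then $\PP^\circ(S_n\ge x)\to\bP(1)$, while $D_n^0(x,v)\to c_*\bP(1)$ by Theorem \ref{th3}. Hence $c_0\ge c_*$.

Stopping a martingale when it first reaches $x$ turns $\PP(\max_kX_k\ge x)$ into $\PP(X_n\ge x)$. It also preserves Bentkus' hypotheses, with $\sigma_i^2=1$. Hence $\liminf c_n\ge c_*$.

By Theorem \ref{th1} and Remark \ref{rem1}, $c_0\le e^2/2$. Suppose that
\[
D_n(x,v)/\PP^\circ(S_n\ge x)\to e^2/2
\]
along a sequence of parameters. Then eventually $x<n$. Since $D_n\le1$, also $\PP^\circ(S_n\ge x)\le1/3$ eventually.

The function $\Theta$ in (\ref{lc}) is the distance to the next point of a lattice of spacing $\ell$. So the last integral in (\ref{lc}) stays bounded away from $1$ when $\ell$ stays bounded away from $0$. Therefore $\ell\to0$. Consequently,
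\[
Q_k\sim\PP^\circ(S_n\ge x),\qquad b_k/Q_k=1-e^{-\ell}\to0 .
\]

In particular, $Q_k<1/2$ eventually. Since $Q_{\lfloor np\rfloor}\ge1/2$ (see \cite{KB}), we get $k>np$. Then
\[
\alpha=\frac{b_{k+1}}{b_k}=\frac{n-k}{nq}\cdot\frac{np}{k+1}
\]
is a product of two factors smaller than $1$, and
\[
Q_k/b_k\le\min\{nq+1,\ (1-\alpha)^{-1}\}.
\]
Hence $nq\to\infty$, and both factors tend to $1$. This forces $np\to\infty$ and $(k+1-np)/(npq)\to0$. It follows that
\[
\delta=\frac{\kappa-np}{npq}+\frac1{\sqrt{npq}}\to0 .
\]

By the inequality of Zubkov and Serov \cite{ZS}, for integers $k\in(np,n)$,
\[
Q_k\ge\bP\left(\sqrt{2k\log\frac{k}{np}+2(n-k)\log\frac{n-k}{nq}}\right).
\]
The square root is the value of $\hat z$ at the level $hk-v^2\le x$, so $Q_k\ge\bP(\hat z)$. Theorem \ref{th3} now gives
\[
D_n(x,v)\le(1+o(1))\,c_*Q_k=(1+o(1))\,c_*\,\PP^\circ(S_n\ge x).
\]
This is a contradiction, because $c_*<2.73<e^2/2$. \hfill\qed

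\medskip
\textbf{Proof of Corollary \ref{co2}.} The variables $b^{-1}\xi_i\mathbf 1_{\{\xi_i\le b\}}$ are supermartingale differences bounded above by $1$. Their quadratic characteristic is $V_k^2(b)/b^2$. On the event $\{\max_i\xi_i\le b\}$, their partial sums equal $X_k/b$. So the probability in question is at most
\[
D_n(x/b,v/b)+\PP\big(\max_i\xi_i>b\big),
\]
and it remains to apply Theorems \ref{th1} and \ref{th2}. \hfill\qed

\end{document}
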